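\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fld}{\mathbf{k}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\SVA}{\tilde{\mathcal S}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\sm}{\setminus}
\newcommand{\opt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A Short Proof of Martin's Theorem on the Slope Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slopes of the lines joining $n$ points of the plane sweep out an affine variety of dimension $2n-3$. Martin proved that the tree polynomials of wheels are a Gr\"obner basis of its prime ideal, that it is Cohen-Macaulay, and that its $h$-vector counts perfect matchings by long pairs. We give a short proof of all these statements, valid in every characteristic. A single decomposition of the faces of the Stanley-Reisner complex yields both a shelling and the Hilbert series. The Gr\"obner basis is obtained by shrinking part of a configuration to a point, with no estimate of the degree.
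\end{abstract}

\maketitle


\section{Introduction}

Choose $n\geq 2$ points $(x_i,y_i)$ with distinct $x$-coordinates in the plane over an algebraically closed field $\fld$, and record the $\binom n2$ slopes
$$m_{ij}=\frac{y_j-y_i}{x_j-x_i}.$$
As the points move, the vector $(m_{ij})$ traces out a set whose Zariski closure is the \emph{affine slope variety} $\SVA(K_n)$. Martin~\cite{Geom} introduced this variety as part of his theory of graph varieties. He attached a determinant $\tau(C)$, the \emph{tree polynomial}, to each member $C$ of a class of graphs called \emph{rigidity circuits}, and showed that $\SVA(K_n)$ is the common zero set of these polynomials. Among the rigidity circuits are the \emph{wheels}, obtained by joining a new vertex to all vertices of a cycle. (Definitions are given in Section~\ref{prelim}.) Our purpose is to give a short proof of the main result of his subsequent paper.

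\begin{theorem}[Martin {\cite[Theorem~1.1]{Slopes}}] \label{main}
Let $I_n\subset R_n=\fld[m_{12},\dots,m_{n-1,n}]$ be the ideal generated by the polynomials $\tau(C)$, for all rigidity circuits $C\subset K_n$.
\begin{enumerate}
\item[(i)] The ideal $I_n$ is prime, and $\SVA(K_n)\cong\Spec R_n/I_n$.
\item[(ii)] The polynomials $\tau(W)$, for wheels $W\subset K_n$, generate $I_n$. They are a Gr\"obner basis for the graded lexicographic order with
$$m_{12}>m_{13}>\dots>m_{1n}>m_{23}>\dots>m_{n-1,n}.$$
\item[(iii)] Let $h(n,k)$ be the number of perfect matchings of $\{1,\dots,2n-4\}$ in which exactly $k$ pairs are \emph{long}, meaning that they do not consist of consecutive integers. Then $R_n/I_n$ has Hilbert series
$$\frac{\sum_{k=0}^{n-2}h(n,k)\,t^k}{(1-t)^{2n-3}}.$$
The dimension of $\SVA(K_n)$ is $2n-3$, and its degree is $\dfrac{(2n-4)!}{2^{n-2}(n-2)!}$.
\item[(iv)] Both $R_n/I_n$ and $\SVA(K_n)$ are Cohen-Macaulay.
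\end{enumerate}
\end{theorem}

We keep the framework of~\cite{Slopes}. Certain \emph{forbidden paths} in $K_n$ are leading terms of wheel polynomials, and the edge sets containing no forbidden path form a simplicial complex $\Delta(n)$. One has to shell this complex, count its faces, and show that the forbidden paths generate the whole initial ideal. For the first two tasks, Martin analyzes the $2$-connectivity of the facets and encodes them by two kinds of binary trees. For the third, he bounds the degree of $\SVA(K_n)$ from below by stratifying a chain of linear sections, and solves the resulting recurrence by counting decreasing planar trees.

The combinatorial part of our proof occupies Sections~\ref{leading}--\ref{hilbert}. In Section~\ref{leading} we read off the only leading terms we need from a product formula. In Section~\ref{split} we show that every face of $\Delta(n)$, maximal or not, has a canonical splitting into two smaller faces, found by looking at the neighbors of the vertex~$1$. This splitting is monotone under inclusion of faces, which gives a shelling at once (Section~\ref{shell}). It also gives a closed formula for the Hilbert series (Section~\ref{hilbert}).

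The geometric part is Section~\ref{shrink}. By shrinking one side of a splitting to a point, we show that a product of standard monomials from the two sides is again standard. This accounts for every edge of a face except the edge $1n$, and that edge comes for free because the initial complex of a prime ideal is pure. The degree of $\SVA(K_n)$ is thus a consequence of the argument rather than an ingredient. Section~\ref{final} assembles the proof. The only results we quote are three general facts of commutative algebra, stated in Section~\ref{prelim}.

The term order, the product formula, the forbidden paths, the special role of the edge $1n$, and the splitting and gluing of \emph{facets} all come from~\cite[\S\S3--5]{Slopes}; we reprove what we use. Products of smaller slope varieties appear as strata in~\cite[\S10]{Slopes}. What is new here is the monotone splitting of all faces and the argument of Section~\ref{shrink}. The general plan of certifying a Gr\"obner basis by showing that every facet of a candidate complex really occurs is familiar; see for instance~\cite{HL}.

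Theorem~\ref{main} has been used in~\cite{MW} and~\cite{KVY}, but we know of no second proof of the full statement. The closest work is that of Berget and Fink~\cite{BF} on the variety of coordinatewise ratios of two complex linear spaces. They prove that its closure in a product of projective lines has rational singularities and a determinantal universal Gr\"obner basis. This offers another route to (i) and (iv) over $\mathbb C$, through considerably deeper geometry, with generators indexed by all circuits rather than by wheels.


\section{Preliminaries: Slopes, Tree Polynomials and Initial Ideals} \label{prelim}

We write $[i,j]=\{i,\dots,j\}$, and $ij$ for the edge $\{i,j\}$. Throughout, $V$ is a finite set of at least two positive integers, $K_V$ is the complete graph on $V$, and $R_V$ is the polynomial ring over $\fld$ with one variable $m_{ij}=m_{ji}$ for each edge of $K_V$. For a set of edges $E$ and a subset $U\subset V$, let $E|_U$ be the graph with vertex set $U$ whose edges are those of $E$ lying inside $U$. All our constructions depend only on the relative order of the vertices. In proofs we may therefore take $V=[1,n]$, and we then write $n$ in place of $V$.

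A \emph{configuration} on $V$ is a family of points $p_i=(x_i,y_i)\in\fld^2$, $i\in V$, with distinct $x_i$. Let $P_V\subset R_V$ be the ideal of polynomials vanishing on the slopes of every configuration, so that $\SVA(K_n)=\Spec R_n/P_n$. This ideal is prime because the configurations form an irreducible variety, and homogeneous because the $y_i$ can be rescaled. Moreover,
\begin{equation} \label{dim}
\dim R_n/P_n=2n-3.
\end{equation}
Indeed, after a translation and a dilation we have $p_1=(0,0)$ and $x_2=1$, which leaves $2n-3$ parameters. Conversely, general values of the $2n-3$ slopes $m_{12}$, $m_{1j}$, $m_{2j}$ ($j\geq3$) are attained by placing each $p_j$ where the prescribed lines through $p_1$ and $p_2$ meet.

A \emph{rigidity circuit} is a graph $C$ that is minimal under inclusion among graphs with at least two vertices whose edges can be partitioned into two spanning trees. Orient its edges and choose any spanning tree $T$. For an edge $e\notin T$, write the oriented cycle in $T\cup\{e\}$ as $e+\sum_{f\in T}\sigma_{ef}f$, with $\sigma_{ef}\in\{0,\pm1\}$. The \emph{tree polynomial} is
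$$\tau(C)=\det\big[\sigma_{ef}(m_e-m_f)\big]_{e\notin T,\ f\in T}.$$
The choices affect only its sign. (If $Z\subset\Zz^{E(C)}$ is the lattice of cycles, then the matrix represents, in integral bases, the map $Z\otimes R_n\to(\Zz^{E(C)}/Z)\otimes R_n$ induced by $e\mapsto -m_e e$.)

\begin{lemma} \label{vanish}
$I_n\subset P_n$.
\end{lemma}

\begin{proof}
Given a configuration, put $\xi_f=x_j-x_i\neq0$ for an edge $f$ oriented from $i$ to $j$. The horizontal and vertical displacements around a cycle sum to zero, so
$$\xi_e+\sum_{f\in T}\sigma_{ef}\xi_f=0\qquad\text{and}\qquad m_e\xi_e+\sum_{f\in T}\sigma_{ef}m_f\xi_f=0.$$
Eliminating $\xi_e$ shows that $(\xi_f)_{f\in T}$ is in the kernel of the matrix above.
\end{proof}

For $r\geq3$, the \emph{wheel} $W=W(c;v_1,\dots,v_r)$ has edges $v_iv_{i+1}$ and $v_ic$, with indices modulo $r$. The path $(v_1,\dots,v_r,c)$ and its complement are spanning trees. Every nonempty proper subgraph has a vertex meeting at most two edges, so by induction a proper subgraph with $s\geq2$ vertices has at most $2s-3$ edges. Hence $W$ is a rigidity circuit. Take $T=\{v_1c,\dots,v_rc\}$, and orient the edges as written. The row of $v_iv_{i+1}$ has just two nonzero entries, namely $m_{v_ic}-m_{v_iv_{i+1}}$ in column $i$ and $m_{v_iv_{i+1}}-m_{v_{i+1}c}$ in column $i+1$. Therefore
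\begin{equation} \label{wheel}
\tau(W)=\prod_{i=1}^r\big(m_{v_ic}-m_{v_iv_{i+1}}\big)-\prod_{i=1}^r\big(m_{v_ic}-m_{v_iv_{i-1}}\big).
\end{equation}

We order monomials as in Theorem~\ref{main}(ii), and use only two evident properties of this term order:
\begin{align}
m_{ij}&>m_{ik} &&\text{if } j<k \text{ and } i\neq j,k; \label{O1}\\
m_{ik}m_{j\ell}&>m_{i\ell}m_{jk} &&\text{if } i<j<k<\ell. \label{O2}
\end{align}

Finally, let $P$ be a homogeneous ideal in a polynomial ring $R$ with a term order. A monomial is \emph{standard} if it is not in the initial ideal $\ini(P)$. The \emph{Stanley-Reisner ideal} of a simplicial complex is spanned by the monomials whose supports are not faces, and the quotient by it is the \emph{Stanley-Reisner ring}. We need the following facts.

\begin{enumerate}
\item[(A)] The standard monomials are a basis of $R/P$, and each monomial $\nu$ is congruent modulo $P$ to a linear combination of standard monomials $\leq\nu$. A Gr\"obner basis of $P$ generates $P$. See~\cite[Chapter~15]{Eis}.
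\item[(B)] The Stanley-Reisner ring of a pure shellable complex is Cohen-Macaulay \cite[Theorem~5.1.13]{BH}. If $R/\ini(P)$ is Cohen-Macaulay, so is $R/P$ \cite[Corollary~3.3.5]{HH}.
\item[(C)] If $P$ is prime, then $\dim R/Q=\dim R/P$ for every minimal prime $Q$ of $\ini(P)$.
\end{enumerate}

Fact (C) is the easy half of a theorem of Kalkbrener and Sturmfels~\cite{KS}, and is an instance of Krull's principal ideal theorem. Indeed, the usual flat degeneration \cite[Theorem~15.17]{Eis} presents $R/\ini(P)$ as $B/sB$, where $B$ is a finitely generated $\fld$-algebra, $s$ is a nonzerodivisor, and $B[s^{-1}]\cong(R/P)[s,s^{-1}]$. Thus $B$ is a domain of dimension $\dim R/P+1$.


\section{Forbidden Paths as Leading Terms} \label{leading}

\begin{defn}
A path $(v_1,\dots,v_r,c)$ in $K_V$, with $r\geq3$, is \emph{forbidden} if
$$v_1>c>\max(v_2,\dots,v_r)\qquad\text{and}\qquad v_2>v_r.$$
In words, both endpoints exceed all interior vertices, and the larger endpoint has the larger neighbor.
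\end{defn}

\begin{lemma} \label{lead}
If $(v_1,\dots,v_r,c)$ is forbidden and $W=W(c;v_1,\dots,v_r)$, then the leading monomial of $\tau(W)$ is $m_{v_1v_2}\cdots m_{v_{r-1}v_r}m_{v_rc}$.
\end{lemma}

\begin{proof}
By \eqref{O1}, the leading variable of a factor $m_{v_ic}-m_{v_iv_j}$ in \eqref{wheel} is $m_{v_iv_j}$, except when $v_j=v_1$. Put $\mu=m_{v_2v_3}\cdots m_{v_{r-1}v_r}$. The two products in \eqref{wheel} then have leading monomials
$$\mu\,m_{v_rc}\,m_{v_2v_1}\qquad\text{and}\qquad\mu\,m_{v_rv_1}\,m_{v_2c}.$$
Since $v_r<v_2<c<v_1$, the first is larger by \eqref{O2}.
\end{proof}


\section{Splitting the Stanley-Reisner Complex} \label{split}

Let $\Delta(V)$ be the simplicial complex of all edge sets of $K_V$ that contain no forbidden path, and let $J_V$ be its Stanley-Reisner ideal. By Lemma~\ref{lead}, $J_V$ is generated by leading monomials of wheel polynomials. In particular, Lemma~\ref{vanish} gives
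\begin{equation} \label{contain}
J_V\subset\ini(P_V).
\end{equation}
Our induction involves two subfamilies of $\Delta(V)$:
\begin{align*}
\Gamma(V)&=\big\{E\in\Delta(V) : E|_{V\sm\{\max V\}}\text{ is connected}\big\},\\
\Gamma^+(V)&=\big\{E\in\Gamma(V) : \{\min V,\max V\}\in E\big\}.
\end{align*}
No forbidden path in $K_n$ uses the edge $1n$, since that would force $v_1=n$ and $1=v_2>v_r$. Hence
\begin{equation} \label{cone}
\text{$\Delta(n)$ and $\Gamma(n)$ are closed under adding and deleting the edge $1n$.}
\end{equation}
For families $\FF,\GG$ of subsets of two disjoint sets, define the \emph{join} $\FF*\GG$ to be $\{E\cup E':E\in\FF,\ E'\in\GG\}$. For an edge $e$, put $\opt{e}=\{\emptyset,\{e\}\}$.

\begin{defn}
Let $n\geq3$. A \emph{splitting} of $[1,n]$ is a pair $(V_1,V_2)$ such that
$$V_1\cup V_2=[1,n],\qquad 1\in V_1,\qquad V_1\cap V_2=\{a\},\qquad 1<a=\max V_1<n.$$
It is determined by $V_1\sm\{1\}$, which can be any nonempty subset of $[2,n-1]$. Note that $2\leq|V_i|<n$ and $|V_1|+|V_2|=n+1$.

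Given $E\in\Delta(n)$, let $a$ be the largest neighbor of $1$ in $[3,n-1]$, or let $a=2$ if there is none. Let $U$ be the vertex set of the component of $E|_{[1,a-1]}$ containing~$1$. The \emph{type} of $E$ is the splitting $(U\cup\{a\},\,[1,n]\sm U)$.
\end{defn}

\begin{theorem} \label{decomp}
Let $(V_1,V_2)$ be a splitting of $[1,n]$, and let $a=\max V_1$.
\begin{enumerate}
\item[(i)] The faces of $\Delta(n)$ of type $(V_1,V_2)$ form the family
$$\begin{cases}
\opt{1n}*\Gamma^+(V_1)*\Delta(V_2)&\text{if } a>2,\\
\opt{1n}*\opt{12}*\Delta(V_2)&\text{if } a=2.
\end{cases}$$
\item[(ii)] The members of $\Gamma(n)$ of type $(V_1,V_2)$ form the family $\opt{1n}*\Gamma^+(V_1)*\Gamma(V_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $U=V_1\sm\{a\}$, and let $E$ be a face of type $(V_1,V_2)$. An edge of $E$ lying inside neither $V_1$ nor $V_2$ has the form $uv$ with $u\in U$ and $v\notin V_1$. As $U$ is a component of $E|_{[1,a-1]}$, we have $v>a$. Suppose that $u\neq1$. Then $a>2$, so $1a\in E$, and a path from $u$ to $1$ in $E|_U$ extends to a forbidden path $(v,u,\dots,1,a)$ in $E$. This is impossible, so $u=1$, and then $v=n$ by the choice of~$a$. Thus every edge of $E$ other than $1n$ lies inside $V_1$ or $V_2$. Since $E|_U$ is connected, and $1a\in E$ if $a>2$, the face $E$ belongs to the displayed family.

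Conversely, let $E$ belong to that family, and write $E\sm\{1n\}=E_1\cup E_2$ with $E_i\in\Delta(V_i)$. A path in $E_1\cup E_2$ using edges of both sets has $a$ as an interior vertex and has an endpoint in $U$. That endpoint is less than $a$, so the path is not forbidden. With \eqref{cone}, this shows that $E\in\Delta(n)$. The vertex $1$ has no neighbor strictly between $a$ and $n$, and is adjacent to $a$ if $a>2$. Also, $E|_U$ is connected, and every edge leaving $U$ ends at $a$ or $n$. So $E$ has type $(V_1,V_2)$.

(ii) Let $E$ be as in (i). The graph $E|_{[1,n-1]}$ is the union of $E|_{V_1}$ and $E|_{V_2\sm\{n\}}$, which share only the vertex $a$, so it is connected if and only if both of them are. For the second graph, this says that $E_2\in\Gamma(V_2)$. The first is always connected if $a>2$. If $a=2$, it is connected exactly when $E_1=\{12\}$, the only member of $\Gamma^+(V_1)$.
\end{proof}

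\begin{example} \label{four}
The only forbidden path in $K_4$ is $(4,2,1,3)$. Writing sets of vertices as words, the faces of each type are the edge sets between the following bounds.
$$\begin{array}{c|c|c}
\text{type}&\text{smallest face}&\text{largest face}\\ \hline
(12,\,234)&\emptyset&\{12,14,23,24,34\}\\
(13,\,234)&\{13\}&\{13,14,23,24,34\}\\
(123,\,34)&\{12,13\}&\{12,13,14,23,34\}
\end{array}$$
\end{example}


\section{A Shelling by Intervals} \label{shell}

We phrase shellability so that it makes sense for families such as $\Gamma(V)$, which need not be simplicial complexes.

\begin{defn}
A \emph{$d$-shelling} of a family of sets is an ordered partition of it into nonempty intervals $\FF_i=\{E:A_i\subset E\subset F_i\}$, $1\leq i\leq s$, such that $|F_i|=d$ for all $i$, and
$$E\in\FF_i,\quad E'\in\FF_j,\quad E\subset E'\qquad\Longrightarrow\qquad i\leq j.$$
\end{defn}

If the family is a simplicial complex, then the $F_i$ are its facets, and $\FF_j$ consists of the subsets of $F_j$ contained in no earlier facet. Since $\FF_j$ has a unique minimal element, the complex is pure and shellable in the usual sense.

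Given a $d$-shelling $(\FF_i)$ of $\FF$ and a $d'$-shelling $(\GG_j)$ of $\GG$, the intervals $\FF_i*\GG_j$, in lexicographic order of $(i,j)$, are a $(d+d')$-shelling of $\FF*\GG$.

\begin{theorem} \label{shelling}
If $|V|=n\geq2$, then each of $\Delta(V)$, $\Gamma(V)$ and $\Gamma^+(V)$ has a $(2n-3)$-shelling.
\end{theorem}

\begin{proof}
For $n=2$ each family is a single interval with top element $\{12\}$. Let $n\geq3$. By induction, each of the joins in Theorem~\ref{decomp} has a $d$-shelling, with
$$d=1+(2|V_1|-3)+(2|V_2|-3)=2n-3.$$
List the splittings in increasing order of $a$, and those with the same $a$ in weakly increasing order of $|V_1|$. Enlarging a face cannot decrease $a$, and if $a$ is unchanged then $V_1$ can only gain elements. So the type either stays the same or moves later in the list. Concatenating the shellings of the joins in this order therefore gives shellings of $\Delta(n)$ and of $\Gamma(n)$.

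By \eqref{cone}, each top element $F_i$ in the shelling of $\Gamma(n)$ contains $1n$, since it has the largest possible size. Replacing each $A_i$ by $A_i\cup\{1n\}$ gives a shelling of $\Gamma^+(n)$.
\end{proof}


\section{The Hilbert Series} \label{hilbert}

Put $q=t/(1-t)$, and let $H(\FF)=\sum_{E\in\FF}q^{|E|}$ for any family $\FF$ of edge sets. This series enumerates by degree the monomials whose supports belong to $\FF$, so $H(\Delta(n))$ is the Hilbert series of $R_n/J_n$. The function $H$ is multiplicative on joins, and $H(\opt{e})=1+q=1/(1-t)$. By \eqref{cone},
$$H(\Gamma^+(V))=\frac{q}{1+q}\,H(\Gamma(V))=t\,H(\Gamma(V)).$$

A \emph{binary forest} on a finite set $L$ is a set of rooted trees whose leaves are labeled bijectively by $L$, and in which every internal node has two children. The internal nodes are unlabeled, the children are unordered, and a tree may consist of a single leaf. Let $b(k,i)$ be the number of binary forests on $[1,k]$ with $i$ internal nodes.

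\begin{proposition} \label{forest}
For $n\geq2$,
$$H(\Delta(n))=\frac{1}{(1-t)^{n-1}}\sum_{i=0}^{n-2}b(n-1,i)\,q^i.$$
\end{proposition}

\begin{proof}
Let $g_k=H(\Gamma(k+1))$. Then $g_1=1/(1-t)$, and summing Theorem~\ref{decomp}(ii) over all splittings gives
$$g_k=q\sum_{s=1}^{k-1}\binom{k-1}{s}g_s\,g_{k-s}\qquad(k\geq2).$$
Give a binary forest a factor $1/(1-t)$ for each leaf and $q$ for each internal node. The total weight of the binary trees on $[1,k]$ obeys the same recurrence: remove the root, and let $s$ be the number of leaves in the subtree not containing the leaf $k$. So this total weight is $g_k$.

The vertex $n$ is never interior to a forbidden path, so such a path remains connected when $n$ is deleted. Hence the faces $E\in\Delta(n)$ for which the components of $E|_{[1,n-1]}$ have given vertex sets $B_1,\dots,B_r$ form the join
$$\Gamma(B_1\cup\{n\})*\dots*\Gamma(B_r\cup\{n\}).$$
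Summing over all set partitions of $[1,n-1]$, we find that $H(\Delta(n))$ is the total weight of the binary forests on $[1,n-1]$.
\end{proof}

The passage from forests to matchings is classical, and we include it for completeness. The numbers $b(k,i)$ are the coefficients of the Bessel polynomials. Matchings were counted by short pairs in~\cite{KP}, and the expression \eqref{bessel} for their generating function is recorded in~\cite{OEIS}.

\begin{theorem} \label{hvector}
For $n\geq2$, we have $(1-t)^{2n-3}H(\Delta(n))=\sum_{k=0}^{n-2}h(n,k)\,t^k$.
\end{theorem}

\begin{proof}
Let $k\geq2$ and $i\geq1$. In a binary forest on $[1,k]$, the leaf $k$ is either a tree by itself or has a sibling. In the second case, deleting it and suppressing its parent leaves a forest with one distinguished node, the former sibling. Thus
$$b(k,i)=b(k-1,i)+(k+i-2)\,b(k-1,i-1).$$
The number of sets of $i$ disjoint pairs in $[1,k+i-1]$ satisfies the same recurrence, because the last element is either unpaired or has one of $k+i-2$ partners. Both counts are $1$ for $i=0$, and $0$ for $k=1$ and $i>0$. So they are equal.

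Put $N=n-2$. By Proposition~\ref{forest},
\begin{equation} \label{bessel}
(1-t)^{2n-3}H(\Delta(n))=\sum_{i=0}^{N}b(N+1,i)\,t^i(1-t)^{N-i}.
\end{equation}
Consider perfect matchings of $[1,2N]$ in which some of the short pairs $\{j,j+1\}$ are marked. Give each marked pair the weight $1-t$ and every other pair the weight~$t$. Contracting each marked pair to one unpaired element is a bijection from the marked matchings with $N-i$ marks to the sets of $i$ disjoint pairs in $[1,N+i]$. Hence the total weight is the right side of \eqref{bessel}. On the other hand, the markings of a fixed matching with $k$ long pairs have total weight $t^k(t+(1-t))^{N-k}=t^k$.
\end{proof}


\section{Shrinking a Configuration} \label{shrink}

We now show that equality holds in \eqref{contain}. A monomial of $R_V$ will be called standard if it is standard for $P_V$.

\begin{lemma} \label{product}
Let $(V_1,V_2)$ be a splitting of $[1,n]$. If $\mu_1\in R_{V_1}$ and $\mu_2\in R_{V_2}$ are standard monomials, then $\mu_1\mu_2$ is a standard monomial of $R_n$.
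\end{lemma}

\begin{proof}
Suppose instead that $\mu_1\mu_2$ is the leading monomial of some $f\in P_n$. Let $a=\max V_1$, and let $g\in R_{V_1}\otimes R_{V_2}$ be obtained from $f$ by substituting
$$m_{ij}\longmapsto m_{aj}\qquad\text{for all } i\in V_1\sm\{a\},\ j\in V_2\sm\{a\}.$$
Since $i<a$, this substitution makes no monomial larger, by \eqref{O1}. It fixes $\mu_1\mu_2$, so $\mu_1\mu_2$ is also the leading monomial of $g$.

Take any configurations on $V_1$ and on $V_2$, each translated so that $p_a=(0,0)$. Multiply the points of the first by a scalar $\varepsilon$. For all but finitely many $\varepsilon\in\fld$, the union is a configuration on $[1,n]$. The slopes within $V_1$ and within $V_2$ do not depend on $\varepsilon$, and the remaining ones are
$$m_{ij}=\frac{y_j-\varepsilon y_i}{x_j-\varepsilon x_i}\qquad(i\in V_1\sm\{a\},\ j\in V_2\sm\{a\}).$$
This expression is regular at $\varepsilon=0$, with value $y_j/x_j=m_{aj}$. Evaluating $f$ on these slopes gives the zero rational function of $\varepsilon$. Setting $\varepsilon=0$, we see that $g$ vanishes on the slopes of every pair of configurations. That is, $g$ is zero in $(R_{V_1}/P_{V_1})\otimes_\fld(R_{V_2}/P_{V_2})$.

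By (A), the products of standard monomials are a basis of this tensor product, and the expansion of any monomial $\nu_1\nu_2$ involves only basis elements $\leq\nu_1\nu_2$. So the basis element $\mu_1\mu_2$ has a nonzero coefficient in the expansion of $g$, a contradiction.
\end{proof}

\begin{theorem} \label{initial}
For every $V$, we have $\ini(P_V)=J_V$.
\end{theorem}

\begin{proof}
Let $\Sigma(V)$ be the complex of edge sets $E$ such that every monomial in the variables $m_e$, $e\in E$, is standard. Its Stanley-Reisner ideal is $\sqrt{\ini(P_V)}$, and $\Sigma(V)\subset\Delta(V)$ by \eqref{contain}. It suffices to prove that $\Sigma(V)=\Delta(V)$, for then
$$J_V\subset\ini(P_V)\subset\sqrt{\ini(P_V)}=J_V.$$
We use induction on $n=|V|$. For $n=2$ both ideals are zero, so let $n\geq3$.

Let $E\in\Delta(n)$ have type $(V_1,V_2)$. By Theorem~\ref{decomp} and induction,
$$E\sm\{1n\}=E_1\cup E_2\qquad\text{with }E_i\in\Delta(V_i)=\Sigma(V_i).$$
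Lemma~\ref{product} shows that $E\sm\{1n\}$ is a face of $\Sigma(n)$. Choose a facet $F$ of $\Sigma(n)$ containing it. The ideal $(m_e:e\notin F)$ is a minimal prime of $\ini(P_n)$, so $|F|=2n-3$ by (C) and \eqref{dim}. Now $F\cup\{1n\}$ is a face of $\Delta(n)$ by \eqref{cone}, and so has at most $2n-3$ elements by Theorem~\ref{shelling}. Therefore $1n\in F$. It follows that $E\subset F$, and hence $E\in\Sigma(n)$.
\end{proof}


\section{Proof of the Main Theorem} \label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
The wheel polynomials lie in $I_n$, and $I_n\subset P_n$ by Lemma~\ref{vanish}. Their leading monomials generate $\ini(P_n)$, by Lemma~\ref{lead} and Theorem~\ref{initial}. So they are a Gr\"obner basis of $P_n$, and they generate it. Thus $I_n=P_n$, which proves (i) and (ii).

Since $\ini(I_n)=J_n$, the Hilbert series of $R_n/I_n$ is $H(\Delta(n))$ by (A), and Theorem~\ref{hvector} puts it in the stated form. The dimension is $2n-3$ by \eqref{dim}. The degree is the value of the numerator at $t=1$, namely the number $(2n-4)!/\big(2^{n-2}(n-2)!\big)$ of perfect matchings of $[1,2n-4]$. This proves (iii). Finally, (iv) follows from Theorem~\ref{shelling} and (B).
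\end{proof}

We close with two remarks. First, the proof of (ii) applies unchanged to any term order satisfying \eqref{O1} and \eqref{O2}, and it needs only the wheels of Lemma~\ref{lead}, whose center is their second largest vertex. Second, Martin~\cite[\S12]{Slopes} conjectured that the cubics $\tau(K_4)$ already generate $I_n$, and suggested that the wheel polynomials may be a universal Gr\"obner basis. These statements go beyond Theorem~\ref{main}, and our argument does not address them.


\end{document}
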